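\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP}
\newcommand{\Top}{\mathrm{Top}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\sign}{sign}
\newcommand{\ds}{\operatorname{disc-sym}}

\title[Smoothly asymmetric manifolds]{Continuous symmetries of smoothly asymmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We prove that every compact Lie group acts continuously and effectively on a closed smoothable manifold that has no nontrivial periodic diffeomorphism, whichever smooth structure is chosen.
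    This answers a question of Mundet i Riera on the discrete degree of symmetry.
    We also construct a closed smoothable manifold whose homeomorphism group is not Jordan, although the diffeomorphism group of each of its smooth structures is.
\end{abstract}

\maketitle

\section{Introduction}

The symmetry of a manifold can be measured by the finite groups that act on it.
Let $M$ be a closed topological manifold.
Its \emph{discrete degree of symmetry} is
$$
    \ds(M) = \max \{ k \geq 0 : (\Z_r)^k \text{ acts effectively on } M \text{ for arbitrarily large } r \}.
$$
For a smooth structure $\sigma$ on $M$, allowing only smooth actions gives a number $\ds_\sigma(M) \leq \ds(M)$.
We call $\sigma$ \emph{asymmetric} if the identity is the only diffeomorphism of $(M, \sigma)$ of finite order.

The discrete degree of symmetry was introduced by Mundet i Riera~\cite{Mundet2021} as a counterpart for finite groups of the classical degree of symmetry.
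Manifolds without periodic maps go back to Borel~\cite{Borel} and to Conner, Raymond and Weinberger~\cite{CRW}; see~\cite{Puppe} for a survey.
Their obstructions are homotopy theoretic, and so they apply to smooth and continuous actions alike.

For connected groups, the two kinds of actions have long been known to differ.
Assadi and Burghelea~\cite{AB}, in their work on asymmetric smooth manifolds, showed that the connected sum of a torus and an exotic sphere has no smooth circle action.
There are also smooth spin manifolds with nonzero $\hat A$-genus and continuous circle actions, for instance among the Eells--Kuiper projective planes, and these have no smooth circle action by~\cite{AH}.
See~\cite{CW} for the characteristic classes of PL actions.
Such results do not exclude smooth actions of large cyclic groups, and indeed exotic tori have as large a discrete degree of symmetry as the standard one~\cite{Mundet2021}.
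Mundet i Riera asked whether
$$
    \ds_\sigma(M) < \ds(M)
$$
can occur at all~\cite[Section~5]{MundetSurvey}.

We show that the gap can be arbitrarily large, and that it can occur for all smooth structures on $M$ simultaneously.

\begin{maintheorem}\label{thm:main}
    For every compact Lie group $G$, there is a closed smoothable manifold $M$ such that $G$ acts continuously and effectively on $M$ and every smooth structure on $M$ is asymmetric.
\end{maintheorem}

For $G = T^k$ we obtain $\ds(M) \geq k$, whereas $\ds_\sigma(M) = 0$ for every~$\sigma$.

Our starting point is a recent paper of Choi and Jang~\cite{CJ}, who smooth a manifold with a group action without smoothing the action.
They extend the tangent microbundle of a moment-angle manifold over the Borel construction, control it by means of a suspension and the infinite loop structure of $B\Top$, and apply Kirby--Siebenmann theory.
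They then use fixed submanifolds to show that, in some cases, the coordinate action is smooth in no smooth structure.
We also use Kirby--Siebenmann theory and fixed submanifolds, but we have to exclude all actions instead of one, and for this purpose we arrange that the tangent microbundle is far from trivial.
We insert into a product $B \times \CP^N$ many copies of a piece built from the Borel construction of a nonlinear circle action on a ball.
The resulting change of the tangent microbundle factors through suspensions, which allows us to smooth the manifold.
The same change is incompatible with the signature theorem on the fixed set of any periodic diffeomorphism.

A group is \emph{Jordan} if its finite subgroups have abelian subgroups of uniformly bounded index.
Ghys asked whether $\Diff(M)$ is Jordan for every closed smooth manifold~$M$.
Csik\'os, Pyber and Szab\'o~\cite{CPS} showed that $T^2 \times S^2$ is a counterexample.
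Many of the positive results on $\Diff(M)$ have since been extended to $\Homeo(M)$; see~\cite[Section~2]{MundetSurvey}.
We know of no earlier example in which the two groups behave differently.

\begin{maintheorem}\label{thm:jordan}
    There is a closed smoothable manifold $M$ of dimension $44$ such that $\Homeo(M)$ is not Jordan and $\Diff(M, \sigma)$ is Jordan for every smooth structure $\sigma$ on~$M$.
\end{maintheorem}

Here the obstruction is the principle behind~\cite[Proposition~3.1]{CJ}, used in the opposite direction: the tangent bundle would have to extend over the Borel construction of a large cyclic group, and the extension cannot have the required form along the fixed set.

Manifolds are connected and closed unless we say otherwise.
We write $\Z_r$ for $\Z / r\Z$ and $X_\Gamma = E\Gamma \times_\Gamma X$ for the Borel construction of a $\Gamma$-space~$X$.
The total Hirzebruch class is denoted by~$L$.
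It is defined for stable topological bundles, and in particular $L(M)$ does not depend on the smooth structure, by Novikov's theorem.

\noindent\textbf{Statement on the Use of AI.}
The arguments and the text of this paper were produced by an AI system.

\section{Smoothable manifolds with unitary actions}

Fix an integer $m \geq 2$, and put $N = 2m$.
The group $U(m)$ acts effectively on $\CP^N = P(\C^{m+1} \oplus \C^m)$ through the second summand.
We write $x$ for the standard generator of the second cohomology group of a complex projective space.

A \emph{structure} on a compact topological manifold $P$, possibly with boundary, is a homotopy equivalence $h \colon X \to P$ from another such manifold that restricts to a homeomorphism of the boundaries.
Its normal invariant lies in $[P / \partial P, \mathrm G / \Top]_\ast$.
We denote the image of the normal invariant in $[P / \partial P, B\Top]_\ast$ by $\xi(h)$, with the sign for which the stable tangent microbundles satisfy
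$$
    \tau_X = h^\ast(\tau_P + \xi(h)).
$$
We use three standard properties of normal invariants~\cite{MM, Wall}.
\begin{enumerate}
    \item[(a)] For a closed manifold $V$, the class $\xi(\mathrm{id}_V \times h)$ is the pullback of $\xi(h)$.
    \item[(b)] If structures $h_i$ on disjoint codimension zero submanifolds of $P$ are extended by the identity to a structure $h$, then $\xi(h)$ is the sum of the pullbacks of the $\xi(h_i)$ along the collapse maps.
    \item[(c)] If $h$ is a bundle map over a tubular neighborhood of a proper submanifold~$P_0$ and restricts to a structure $h_0$ on $P_0$, then $\xi(h)$ restricts to $\xi(h_0)$.
\end{enumerate}

The next construction combines the semifree circle actions of Browder and Petrie~\cite{BP} with the suspension of fake complex projective spaces~\cite[Section~14C]{Wall}.
Let $\iota$ be the generator of $H^q(D^q, S^{q-1})$.

\begin{lemma}\label{lem:model}
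    Let $0 \leq s < m$ and $q \geq 4$ be integers with $q + 2s \equiv 0 \pmod 4$.
    There are a structure $h \colon X \to D^q \times \CP^N$ and a continuous action of $U(m)$ on $X$ such that $h$ is equivariant, $\xi(h)$ lifts to $B\mathrm O$, and
    $$
        L(\xi(h)) = 1 + \iota \, \phi(x)
    $$
    for a polynomial $\phi \in \Q[x]$ whose lowest term is a nonzero multiple of $x^s$.
\end{lemma}
\begin{proof}
    The normal invariants of $D^q \times \CP^m$ relative to the boundary form the group $[\Sigma^q \CP^m_+, \mathrm G / \Top]_\ast$.
    The class $L - 1$ identifies its rationalization with the sum of the groups $\widetilde H^{4k}(\Sigma^q \CP^m_+; \Q)$.
    We can therefore choose a normal invariant whose Hirzebruch class is
    $$
        1 + c \, \iota \, x^s L(\CP^m)^{-1}
    $$
    with $c \neq 0$.
    The product of this class and $L(\CP^m)$ has no term of top degree since $s < m$, and so the signature obstruction is zero.
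    The surgery obstruction is a homomorphism on this group.
    Thus, after doubling, the normal invariant is realized by a structure $h_0 \colon X_0 \to D^q \times \CP^m$.

    Let $X_1 \to X_0$ be the pullback of the Hopf bundle $D^q \times S^{2m+1} \to D^q \times \CP^m$.
    Its boundary is $S^{q-1} \times S^{2m+1}$.
    The closed manifold
    $$
        Z = X_1 \cup (S^{q-1} \times D^{2m+2})
    $$
    has a circle action and an equivariant map to $\partial(D^q \times D^{2m+2})$ that is a homotopy equivalence.
    By the generalized Poincar\'e conjecture, $Z$ is a sphere.
    The cone $W$ on~$Z$ is then a ball with a circle action and an equivariant map to $D^q \times D^{2m+2}$.
    Define
    $$
        X = (X_1 \times_{S^1} D^{2m}) \cup (W \times_{S^1} S^{2m-1}),
    $$
    where the two pieces are glued along $X_1 \times_{S^1} S^{2m-1}$.
    The first piece is a disk bundle over $X_0$.
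    The second is the part of the Borel construction $W_{S^1}$ that lies over $\CP^{m-1}$.
    They meet in a codimension zero submanifold of their boundaries, so $X$ is a compact manifold with boundary.
    The group $U(m)$ acts on it through $D^{2m}$ and $S^{2m-1}$.

    If $h_0$ is replaced by the identity, this construction yields
    $$
        D^q \times \bigl( \partial(D^{2m+2} \times D^{2m}) / S^1 \bigr) = D^q \times \CP^N.
    $$
    We thus have an equivariant map $h \colon X \to D^q \times \CP^N$ that is a homeomorphism on the boundary.
    It is a homotopy equivalence on both pieces and on their intersection, and so it is a structure.
    Write $L(\xi(h)) = 1 + \iota \, \phi(x)$.
    Property~(c), applied to $D^q \times \CP^m$, shows that the lowest term of $\phi$ is $c x^s$.

    It remains to arrange the lift.
    The map $B\mathrm O \to B\Top$ is an infinite loop map, and the homotopy groups of $\Top / \mathrm O$ are finite~\cite{KS, MM}.
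    Hence, the obstruction to lifting $\xi(h)$ lies in the finite group $[\Sigma^q \CP^N_+, B(\Top / \mathrm O)]_\ast$.
    Let $t$ be its order.
    Choose $t$ disjoint disks in the interior of $D^q$, and place a copy of $h$ over each of them.
    By~(b), the resulting structure has class $t \, \xi(h)$, which lifts to $B\mathrm O$, and its polynomial is $t \phi$.
\end{proof}

We fix one such structure for each pair $(q, s)$ and denote its polynomial by $\phi_{q,s}$.

\begin{proposition}\label{prop:construction}
    Let $V_1, \dots, V_l$ be disjoint framed closed submanifolds of an oriented smooth manifold $B$.
    Let $v_i \in H^{q_i}(B; \Z)$ be the class dual to $V_i$, and let $s_i$ be an integer such that $(q_i, s_i)$ satisfies the hypotheses of Lemma~\ref{lem:model}.
    Then there are a smoothable manifold $M$ with an effective continuous action of $U(m)$ and a homotopy equivalence $f \colon M \to B \times \CP^N$ such that
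    $$
        L(M) = f^\ast \Bigl( L(B) \, L(\CP^N) \prod_{i=1}^l \bigl( 1 + v_i \, \phi_{q_i, s_i}(x) \bigr) \Bigr).
    $$
\end{proposition}
\begin{proof}
    Choose disjoint tubular neighborhoods $V_i \times D^{q_i}$.
    Replace each $V_i \times D^{q_i} \times \CP^N$ in $B \times \CP^N$ by the product of $V_i$ and the corresponding manifold of Lemma~\ref{lem:model}.
    This gives $M$ and $f$.
    The actions of $U(m)$ agree along the boundaries, and the resulting action is effective because it is unchanged on a nonempty open set.
    Properties (a) and (b) give the formula for $L(M)$.
    They also show that $\xi(f)$, and therefore $\tau_M$, lifts to $B\mathrm O$.
    Since $\dim M \geq 5$, the manifold $M$ is smoothable by~\cite[Essay~IV]{KS}.
\end{proof}

\section{Fixed sets of vertical actions}

Let $B$ be an oriented aspherical smooth manifold of dimension $n$ with fundamental group $\pi$.
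Let $M$ be a smooth manifold with a homotopy equivalence to $B \times \CP^N$, which we use to identify their cohomology rings.
The universal cover $\widetilde M$ is homotopy equivalent to $\CP^N$.
We call an action of a finite group on $M$ \emph{vertical} if it lifts to an action on $\widetilde M$ that commutes with $\pi$ and is trivial on $H^2(\widetilde M; \Z)$.

In this section, $p$ is a prime, $\Gamma$ is a cyclic $p$-group of order $r > 1$, and $u$ is a generator of $H^2(B\Gamma; \Z) \cong \Z_r$.
The following lemma is a form of the classical theorem on actions on cohomology projective spaces~\cite[Chapter~VII, Section~3]{Bredon}.

\begin{lemma}\label{lem:smith}
    Let $\Gamma$ act smoothly on a possibly noncompact manifold $E$.
    Let $\Lambda$ be an equivariant complex line bundle over $E$ such that $H^\ast(E; \Z_p) = \Z_p[x] / (x^{k+1})$ with $x = c_1(\Lambda)$.
    Then the components $E_i$ of $E^\Gamma$ satisfy
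    $$
        H^\ast(E_i; \Z_p) = \Z_p[x] / (x^{j_i + 1}) \quad \text{ with } \quad \sum_i (j_i + 1) = k + 1,
    $$
    and $\Gamma$ acts on $\Lambda$ by different characters over different components.
\end{lemma}
\begin{proof}
    Suppose first that $r = p$, and take coefficients in $\Z_p$.
    By the Leray--Hirsch theorem, $H^\ast(E_\Gamma)$ is free over $H^\ast(B\Gamma)$ on $1, \hat x, \dots, \hat x^k$, where $\hat x = c_1(\Lambda_\Gamma)$.
    Restriction to $E^\Gamma \times B\Gamma$ is an isomorphism in all large degrees.
    Thus, $H^\ast(E^\Gamma)$ has total dimension $k + 1$.
    On $E_i \times B\Gamma$ we have $\hat x = x + a_i u$, where $a_i$ records the character.
    Surjectivity of the restriction now shows that $x$ generates $H^\ast(E_i)$ and that the $a_i$ are distinct.

    In general, let $\Gamma_1$ be the subgroup of order $p$.
    The components of $E^{\Gamma_1}$ have different characters, so each is invariant under $\Gamma$.
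    Over one of them, twist $\Lambda$ by a character of $\Gamma$ so that $\Gamma_1$ acts trivially, and apply induction to $\Gamma / \Gamma_1$.
\end{proof}

\begin{proposition}\label{prop:fixed}
    Suppose that $\Gamma$ acts smoothly, effectively and vertically on $M$.
    Then there is a connected cyclic cover $\bar B \to B$ of degree dividing $N + 1$ such that the induced cover $\bar M$ has the following properties.
    \begin{enumerate}
        \item The class $x \in H^2(\bar M; \Z)$ extends to a class $\hat x \in H^2(\bar M_\Gamma; \Z)$.
        \item For every component $F_i$ of $\bar M^\Gamma$, the homotopy fiber of $F_i \to \bar B$ has mod~$p$ cohomology $\Z_p[x] / (x^{j_i + 1})$, and $\sum_i (j_i + 1) = N + 1$.
        \item The restriction of $\hat x$ to $F_i \times B\Gamma$ is $x + a_i u$ with $a_i \in \Z_r$.
        There are two components $F_1$ and $F_2$ for which $a_1 - a_2$ is a unit.
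    \end{enumerate}
\end{proposition}
\begin{proof}
    The fundamental group of $M_\Gamma$ is $\pi \times \Gamma$, and so there is a homotopy fibration
    $$
        \widetilde M \longrightarrow M_\Gamma \longrightarrow B \times B\Gamma
    $$
    with trivial action on the cohomology of the fiber.
    The transgression $d_3 x$ vanishes on $B$, since $x$ extends to $M$.
    It therefore lies in the summand $H^1(B; \Z_r)$ of $H^3(B \times B\Gamma; \Z)$.
    The equation $0 = d_3(x^{N+1}) = (N+1) x^N d_3 x$ shows that it is annihilated by $N + 1$.
    Let $\bar\pi$ be the kernel of the corresponding homomorphism $\pi \to \Z_r$, and let $\bar B$ be the associated cover.
    Over $\bar B \times B\Gamma$ the transgression is zero, so the generator of $H^2(\widetilde M; \Z)$ extends to $\bar M_\Gamma$.
    Adding a class from $\bar B$ to this extension gives~(1).

    By~\cite{LMS}, the class $\hat x$ comes from an equivariant line bundle over $\bar M$.
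    Apply Lemma~\ref{lem:smith} to its pullback to $\widetilde M$.
    The group $\bar\pi$ preserves the characters, and hence it preserves every component $E_i$ of $\widetilde M^\Gamma$.
    As $\bar\pi$ is torsion-free, every point of $\widetilde M$ over $\bar M^\Gamma$ is fixed by $\Gamma$.
    The components of $\bar M^\Gamma$ are thus the quotients $F_i = E_i / \bar\pi$, and $E_i$ is the homotopy fiber of $F_i \to \bar B$.
    This proves~(2) and the formula in~(3).

    Suppose that the subgroup $\Gamma_1$ of order $p$ had a connected fixed set in $\widetilde M$.
    By Lemma~\ref{lem:smith} and the Leray--Hirsch theorem, $\bar M^{\Gamma_1}$ would have nonzero cohomology in degree $\dim M$, and so $\Gamma_1$ would act trivially.
    Hence, $\widetilde M^{\Gamma_1}$ has at least two components.
    Each of them contains some $E_i$, and the corresponding $a_i$ are different modulo~$p$.
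\end{proof}

\begin{lemma}\label{lem:free}
    Let $F = F_i$ and $j = j_i$ be as in Proposition~\ref{prop:fixed}.
    Let $B' \to \bar B$ be a smooth bundle with closed fiber, possibly a point, and let $F' \to F$ be its pullback.
    With coefficients in $\Q$ or $\Z_r$, the module $H^\ast(F')$ is free over $H^\ast(B')$ on $1, x, \dots, x^j$.
    Moreover, $F$ is orientable of dimension $n + 2j$.
\end{lemma}
\begin{proof}
    The homotopy fiber of $F' \to B'$ is $E_i$.
    Multiplication by the powers of $x$ defines a map of integral cochain complexes
    $$
        \bigoplus_{k=0}^j C^{\ast - 2k}(B') \longrightarrow C^\ast(F'),
    $$
    which is a quasi-isomorphism modulo $p$ by the Leray--Hirsch theorem.
    Both manifolds are compact, so the cohomology of the mapping cone is finitely generated.
    It is therefore finite of order prime to $p$, which gives the first assertion.

    In particular, the highest nonzero cohomology group of $F$ is in degree $n + 2j$, with coefficients in either $\Z_p$ or $\Q$.
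    For $p = 2$, the former determines the dimension and the latter gives orientability.
    For odd $p$, the normal bundle of $F$ has a complex structure, so $F$ is orientable and its dimension is again $n + 2j$.
\end{proof}

\section{Asymmetric smooth structures}

Atiyah~\cite{Atiyah} and Kodaira~\cite{Kodaira} constructed an oriented smooth surface bundle $A \to \Sigma$ over an oriented surface with $\kappa = \sign(A) \neq 0$.
Let $g_0$ be the genus of $\Sigma$.

Let $E$ be the exterior of a hyperbolic knot with trivial symmetry group, such as $9_{32}$~\cite{HW}.
For $g \geq g_0$, let $\Sigma_{g,1}$ be the surface of genus $g$ with one boundary circle, and put
$$
    Y(g) = (\Sigma_{g,1} \times S^1) \cup E,
$$
where $\partial \Sigma_{g,1}$ is glued to the longitude and $S^1$ to the meridian.
This is an orientable Haken manifold with first Betti number $2g + 1$, and the two pieces form its JSJ decomposition.
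The union of $\Sigma_{g,1}$ and a Seifert surface is a closed oriented surface $S \subset Y(g)$.
Collapsing $E$, projecting to $\Sigma_{g,1} / \partial \Sigma_{g,1}$ and pinching handles, we obtain a map $\rho \colon Y(g) \to \Sigma$ that has degree one on $S$.

\begin{lemma}\label{lem:out}
    Let $\pi$ be the fundamental group of a product of manifolds $Y(g)$ with distinct values of $g$.
    Then $\pi$ has trivial center and $\Out(\pi)$ is torsion-free.
\end{lemma}
\begin{proof}
    Consider one factor first.
    Its group is the amalgam of $H = \pi_1(E)$ and $J = \pi_1(\Sigma_{g,1}) \times \Z$ over $\Z^2$.
    An element that centralizes $H$ fixes the unique vertex of the Bass--Serre tree fixed by $H$.
    It therefore lies in the center of $H$, which is trivial.
    In particular, the amalgam has trivial center.

    By Waldhausen's theorem and the uniqueness of the JSJ decomposition~\cite{AFW}, every outer automorphism is induced by a homeomorphism that preserves both pieces.
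    After an isotopy, it is the identity on $E$.
    The induced automorphism $\alpha$ preserves $J$ and fixes $H$ pointwise.
    If a positive power of $\alpha$ is inner, then that power is the identity, because the centralizer of $H$ is trivial.
    In this case, $\alpha$ induces an automorphism of finite order of $\pi_1(\Sigma_{g,1})$ that fixes the boundary word.
    The automorphisms fixing this word form the mapping class group of $\Sigma_{g,1}$ relative to the boundary, which is torsion-free~\cite{FM}.
    So $\alpha$ is the identity on $J / \Z$, and also on $\Z \subset H$.
    Such automorphisms of $J$ form the torsion-free group $H^1(\Sigma_{g,1}; \Z)$, and hence $\alpha$ is the identity.

    The groups $\pi_1(Y(g))$ are directly indecomposable, since a nontrivial decomposition would have an infinite cyclic factor~\cite{Epstein}.
    They are pairwise nonisomorphic.
    Every automorphism of a finite product of centerless indecomposable groups permutes the factors.
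    Hence, $\Out(\pi)$ is the product of the groups $\Out(\pi_1(Y(g)))$.
\end{proof}

Let $e > m$ be an integer, and put
$$
    B = Y_1 \times \dots \times Y_{2e}, \qquad Y_i = Y(g_0 + i).
$$
This is a parallelizable aspherical manifold of dimension $n = 6e$.
Let $S_i \subset Y_i$ and $\rho_i \colon Y_i \to \Sigma$ be as above.
Let $\omega_i \in H^2(B; \Z)$ be the pullback of the orientation class of $\Sigma$ by $\rho_i$, and put $\omega_I = \prod_{i \in I} \omega_i$ for $I \subseteq \{1, \dots, 2e\}$.

Smith theory controls a fixed set only modulo $p$.
The next lemma shows that this is still enough to determine the higher signatures associated with the $\omega_I$, for every~$p$.
The idea of detecting higher signatures by flat symplectic bundles, here the homology bundle of $A \to \Sigma$, is due to Lusztig~\cite{Lusztig}.

\begin{lemma}\label{lem:signature}
    For this $B$, every component $F$ in Proposition~\ref{prop:fixed} satisfies
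    $$
        \langle \omega_I L(F), [F] \rangle = 0
    $$
    for all $I \subseteq \{1, \dots, 2e\}$.
\end{lemma}
\begin{proof}
    We may take all maps to be smooth.
    Let $B' \to \bar B$ and $F' \to F$ be the pullbacks of $A^I \to \Sigma^I$ along $(\rho_i)_{i \in I}$.
    The fiber integral of the Hirzebruch class of the vertical tangent bundle of $A \to \Sigma$ is $\kappa$ times the orientation class.
    The signature theorem therefore gives
    $$
        \sign(F') = \kappa^{|I|} \langle \omega_I L(F), [F] \rangle \quad \text{ and } \quad \sign(B') = \kappa^{|I|} \langle \omega_I, [\bar B] \rangle = 0,
    $$
    where the last equality holds because $\deg \omega_I < n$.

    By Lemma~\ref{lem:free}, the rational cohomology of $F'$ is the direct sum of the subspaces $H^\ast(B') x^k$ with $0 \leq k \leq j$, and $\dim F' = \dim B' + 2j$.
    The intersection pairing between the summands with indices $k$ and $l$ vanishes if $k + l < j$, for degree reasons.
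    If $k + l = j$, it is a nonzero multiple of the intersection pairing of $B'$.
    Hence, $\sign(F')$ is zero for odd $j$ and is $\pm \sign(B') = 0$ for even $j$.
\end{proof}

The normal bundle of $F$ has rank at most $2N$, so its Pontryagin classes lie in a space whose dimension grows polynomially with $e$.
Lemma~\ref{lem:signature} imposes exponentially many equations on them.
We choose $L(M)$ so that these equations have no solution.

\begin{theorem}[Theorem~\ref{thm:main}]
    For every compact Lie group $G$, there is a smoothable manifold $M$ such that $G$ acts continuously and effectively on $M$ and every smooth structure on $M$ is asymmetric.
\end{theorem}
\begin{proof}
    Choose $m \geq 2$ such that $G$ embeds in $U(m)$.

    We begin with the choice of $e$.
    There is a constant $C$ such that each $Y_i$ is homotopy equivalent to a complex with one vertex and at most $Ce$ other cells.
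    The product of these complexes has at most $(2Ce^2 + 1)^{4N}$ cells of dimension at most~$4N$.
    Let $\mathcal C$ be the finite set of connected covers of $B$ of degree at most $N + 1$.
    Since $\binom{2e}{e-m}$ grows exponentially with $e$, we can fix $e$ so that
    \begin{equation}\label{eq:count}
        (N + 1) \dim H^{\leq 4N}(\bar B; \Q) < \binom{2e}{e - m} \quad \text{ for all } \bar B \in \mathcal C.
    \end{equation}

    Next, we describe a family of candidates for $M$.
    For $0 \leq s < m$ and $|I| = e - s$, let
    $$
        V_I = \prod_{i \in I} S_i \times \prod_{i \notin I} \{y_i\} \subset B, \qquad y_i \in Y_i \setminus S_i.
    $$
    These submanifolds are pairwise disjoint and have trivial normal bundles.
    The codimension of $V_I$ is $q_s = 4e + 2s$, so $q_s + 2s$ is divisible by $4$.
    For suitable framings, the dual classes $v_I$ satisfy $\langle \omega_I v_{I'}, [B] \rangle = \delta_{I I'}$ whenever $|I| = |I'|$.
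    Write $\phi_s = \phi_{q_s, s}$, and let $c_s x^s$ be its lowest term.

    Given positive integers $t_I$, apply Proposition~\ref{prop:construction} to $t_I$ parallel copies of each $V_I$.
    All products $v_I v_{I'}$ vanish for degree reasons, and so the resulting manifold $M$ satisfies
    \begin{equation}\label{eq:L}
        L(M) = L(\CP^N) \Bigl( 1 + \sum_{s=0}^{m-1} b_s \, \phi_s(x) \Bigr), \qquad b_s = \sum_{|I| = e - s} t_I v_I.
    \end{equation}

    We choose $b_0, \dots, b_{m-1}$ in this order.
    Suppose that $b_s$ has been chosen for $s < j$.
    For $\bar B \in \mathcal C$, put $R = H^\ast(\bar B; \Q)$, and grade $R[x]$ by total degree.
    Consider the tuples $z = (z_0, z_1, \dots, z_N)$ of homogeneous elements of $R[x]$ in which $z_0$ has degree $2j + 2$ and leading term $x^{j+1}$, and $z_k$ has degree $4k$ for $k \geq 1$.
    They form an affine space over $\Q$ whose dimension is at most the left side of~\eqref{eq:count}.
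    Let
    $$
        \theta_z \colon R[x] \longrightarrow R
    $$
    send a polynomial to the coefficient of $x^j$ in its remainder modulo $z_0$.
    This map is $R$-linear and lowers degrees by $2j$.
    Let $U_z \in R[x]$ be the product of $L(\CP^N)$ and the inverse of the total $L$-polynomial in $z_1, \dots, z_N$, truncated above degree $n + 2N$.
    Its constant term is $1$.
    For $|I| = e - j$, define
    $$
        \Psi_I(z) = - \frac{1}{c_j \deg(\bar B \to B)} \Bigl\langle \omega_I \, \theta_z \Bigl( U_z \bigl( 1 + \sum_{s < j} b_s \phi_s \bigr) \Bigr), [\bar B] \Bigr\rangle.
    $$
    These are $\binom{2e}{e-j}$ polynomial functions of $z$.
    By~\eqref{eq:count} they are algebraically dependent, and so the image of $\Psi = (\Psi_I)_I$ lies in a hypersurface.
    We choose the vector $(t_I)_{|I| = e - j}$ of positive integers outside these hypersurfaces for all $\bar B \in \mathcal C$.
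    This completes the construction of $M$.

    Now give $M$ any smooth structure, and suppose that it has a diffeomorphism $\gamma$ of prime order $p$.
    We claim that the action of $\Gamma = \langle \gamma \rangle$ is vertical.
    As in Borel's argument~\cite{Borel}, consider the group of all lifts of elements of $\Gamma$ to $\widetilde M$.
    By Lemma~\ref{lem:out}, the centralizer of $\pi$ in this group maps isomorphically onto $\Gamma$.
    Thus, $\Gamma$ lifts to an action that commutes with $\pi$, and $\gamma^\ast$ is the identity on the subring $H^\ast(B; \Q)$.
    We have $\gamma^\ast x = \pm x + y$ with $y \in H^2(B; \Q)$, and the relation $x^{N+1} = 0$ forces $y = 0$.
    Both $L(M)$ and $L(\CP^N)$ are invariant under $\gamma^\ast$.
    By~\eqref{eq:L}, so is the nonzero class $c_1 b_1 x$.
    Hence, $\gamma^\ast x = x$, as claimed.

    By Proposition~\ref{prop:fixed}, there is a cover $\bar B \in \mathcal C$ such that $\bar M^\Gamma$ has at least two components, and $\sum_i (j_i + 1) = 2m + 1$.
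    Choose a component $F$ with $j = j_i < m$.
    By Lemma~\ref{lem:free}, we have $H^\ast(F; \Q) = R[x] / (z_0)$ for some $z_0$ as above.
    The normal bundle of $F$ has rank at most $2N$.
    Let $z_1, \dots, z_N \in R[x]$ represent its rational Pontryagin classes.
    Then~\eqref{eq:L} shows that $L(F)$ is represented by $U_z (1 + \sum_s b_s \phi_s)$.
    Evaluation on $[F]$ is a nonzero multiple of $\langle \theta_z(\, \cdot \,), [\bar B] \rangle$.
    Hence, Lemma~\ref{lem:signature} gives
    $$
        \Bigl\langle \omega_I \, \theta_z \Bigl( U_z \bigl( 1 + \sum_{s=0}^{m-1} b_s \phi_s \bigr) \Bigr), [\bar B] \Bigr\rangle = 0.
    $$
    Let $|I| = e - j$, so that $\deg \omega_I = n - q_j$.
    The terms with $s > j$ vanish since $\deg b_s > q_j$.
    The class $\theta_z(U_z \phi_j)$ is $c_j$ plus terms of positive degree, so the term with $s = j$ equals $c_j \deg(\bar B \to B) \, t_I$.
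    We conclude that $t_I = \Psi_I(z)$ for every $I$ with $|I| = e - j$.
    This contradicts the choice of the $t_I$.
\end{proof}

\begin{remark}
    The center of $U(m)$ fixes a copy of $B \times \CP^{m-1}$ in $M$, of codimension $2m + 2$.
    By~\eqref{eq:L}, the stable normal microbundle of this copy has a nonzero Pontryagin class in degree $4e$.
    For large $e$, no vector bundle of rank $2m + 2$ has such a class.
    This is how the continuous action escapes the argument above.
    Our examples have large dimension and infinite fundamental group, and the proof does not address the simply connected case.
\end{remark}

\section{The Jordan property}

In this section, $m = 2$ and $N = 4$.
Let $H$ be a Hantzsche--Wendt manifold of dimension $17$, that is, an orientable flat manifold with holonomy group $(\Z_2)^{16}$.
Such manifolds exist and are rational homology spheres~\cite{Szczepanski}.
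Put $B_0 = H \times H$, and let $D_0$ be the order of the torsion subgroup of $H_\ast(B_0; \Z)$.
The transfer to the covering torus shows that $D_0$ is a power of $2$.

Apply Proposition~\ref{prop:construction} to a single point of $B_0$, with $q = 34$ and $s = 1$, and call the result $M_0$.
We put
$$
    M = T^2 \times M_0 \quad \text{ and } \quad B = T^2 \times B_0.
$$
Then $M$ is smoothable and homotopy equivalent to $B \times \CP^4$.
Let $v \in H^{34}(B; \Z)$ be the pullback of the orientation class of $B_0$.

For a real vector bundle $\eta$, let $\psi(\eta)$ be the sum of the $18$th powers of the Chern roots of $\eta \otimes \C$.
This is an additive integral characteristic class of degree $36$.
The flat manifold $B$ has $L(B) = 1$, and so
$$
    L(M) = L(\CP^4) \bigl( 1 + v \, \phi_{34,1}(x) \bigr).
$$
The first nonconstant term of the second factor is a nonzero multiple of $vx$.
Since $x^{18} = 0$, it follows that $\psi(TM)$ is rationally a nonzero multiple of $vx$.
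Hence, there is an integer $D \neq 0$ such that
\begin{equation}\label{eq:psi}
    D_0 \, \psi(TM) = D \, v x \in H^{36}(M; \Z)
\end{equation}
for every smooth structure on $M$.

\begin{lemma}\label{lem:order}
    Give $M$ any smooth structure.
    If a cyclic group $\Gamma$ of prime power order $r$ acts smoothly, effectively and vertically on $M$, then $r$ divides $D_0 D$.
\end{lemma}
\begin{proof}
    We use the notation of Proposition~\ref{prop:fixed} and take coefficients in $\Z_r$.
    The bundle $T \bar M$ extends to the vertical tangent bundle $(T \bar M)_\Gamma$ over $\bar M_\Gamma$.
    By the Leray--Hirsch theorem, we can write
    $$
        \hat\psi = D_0 \, \psi \bigl( (T \bar M)_\Gamma \bigr) = \sum_{k=0}^4 \lambda_k \hat x^k, \qquad \lambda_k \in H^\ast(\bar B) \otimes H^\ast(B\Gamma).
    $$
    The K\"unneth formula applies here because each $H^i(B\Gamma)$ is free of rank one over~$\Z_r$.
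    By~\eqref{eq:psi}, the restriction of $\lambda_1$ to $\bar B$ is $Dv$, and the other $\lambda_k$ restrict to zero.
    Let $\mu_k \otimes u$ be the component of $\lambda_k$ in $H^\ast(\bar B) \otimes H^2(B\Gamma)$.
    The coefficient of $u$ in the restriction of $\hat\psi$ to $F_i \times B\Gamma$ is then
    \begin{equation}\label{eq:u}
        a_i D v + \sum_k \mu_k x^k \in H^{34}(F_i).
    \end{equation}

    The cover $\bar B \to B$ is cyclic of degree $1$ or $5$, and $H_1(B_0; \Z)$ is a finite $2$-group.
    So the inclusion of $B_0$ in $B$ lifts to $\bar B$.
    Let $\mathfrak a \subset H^\ast(B_0)$ be the ideal generated by all classes of degrees $1, \dots, 16$.
    As $B_0$ has no rational homology in these degrees, we have $D_0 \mathfrak a = 0$.
    By Lemma~\ref{lem:free}, the ring $H^\ast(F_i)$ is the quotient of $H^\ast(\bar B)[x]$ by one relation of degree $2 j_i + 2 \leq 10$.
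    Restricting to $B_0$ and sending $x$ to zero therefore defines a homomorphism of graded rings
    $$
        \varepsilon_i \colon H^\ast(F_i) \longrightarrow H^\ast(B_0) / \mathfrak a.
    $$

    We claim that $\varepsilon_i$ annihilates~\eqref{eq:u}.
    Over $F_i \times B\Gamma$, the bundle $(T \bar M)_\Gamma$ is the sum of $T F_i$ and $\nu_\Gamma$, where $\nu$ is the normal bundle of $F_i$.
    The class $\psi(T F_i)$ is pulled back from $F_i$ and does not contribute to the coefficient of $u$.
    Since $\nu$ has rank at most~$8$, the class $\psi(\nu_\Gamma)$ is a polynomial in classes of degree at most $16$.
    The map $\varepsilon_i \otimes \mathrm{id}$ sends all such classes into $1 \otimes H^\ast(B\Gamma)$, and so it sends $\psi(\nu_\Gamma)$ into $1 \otimes H^{36}(B\Gamma)$.
    This proves the claim.

    Thus, the restriction of $a_i D v + \mu_0$ to $B_0$ lies in $\mathfrak a$ for every $i$.
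    Since $a_1 - a_2$ is a unit, subtraction gives $D v \in \mathfrak a$.
    Hence, $D_0 D v = 0$ in $H^{34}(B_0) \cong \Z_r$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:jordan}]
    The group $\Homeo(M)$ is not Jordan, and $\Diff(M, \sigma)$ is Jordan for every smooth structure $\sigma$ on $M$.
\end{theorem}
\begin{proof}
    Mundet i Riera proved that $\Homeo(T^2 \times X)$ is not Jordan if $SU(2)$ acts effectively on the manifold $X$; see~\cite{Mundet2017} and~\cite[Section~2]{MundetSurvey}.
    This applies to $X = M_0$.

    Let $\Phi$ be a finite subgroup of $\Diff(M, \sigma)$.
    Below, ``bounded'' means bounded independently of $\Phi$.
    The group $\pi = \pi_1(B)$ is a Bieberbach group with first Betti number $2$, so its center is $\Z^2$.
    The group $\Out(\pi)$ maps with finite kernel to the quotient of a subgroup of $GL_{36}(\Z)$ by the holonomy group~\cite[Chapter~V]{Charlap}.
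    By Minkowski's theorem, its finite subgroups have bounded order.
    After passing to a subgroup of bounded index, we may thus assume that $\Phi$ maps trivially to $\Out(\pi)$ and acts trivially on $H^2(\widetilde M; \Z)$.

    Let $\Delta$ be the centralizer of $\pi$ in the group of lifts of elements of $\Phi$ to $\widetilde M$.
    It is a central extension of $\Phi$ by $\Z^2$.
    By Schur's theorem, its commutator subgroup is finite.
    The torsion elements of $\Delta$ therefore form a finite normal subgroup $\Delta_0$, and $\Delta / \Delta_0 \cong \Z^2$.
    The group $\Delta_0$ injects into $\Phi$ and acts vertically on $M$.

    By Lemma~\ref{lem:order}, the exponent of $\Delta_0$ divides $D_0 D$.
    By the theorem of Mann and Su~\cite{MS}, the finite abelian groups that act effectively on $M$ have bounded rank.
    Hence, the abelian subgroups of $\Delta_0$ have bounded order.
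    A maximal normal abelian subgroup of a finite $p$-group is its own centralizer, so the Sylow subgroups of $\Delta_0$ have bounded order as well.
    Thus, $|\Delta_0| \leq K$ for a constant $K$.

    Choose $\alpha, \beta \in \Delta$ whose images generate $\Delta / \Delta_0$.
    The element $\beta$ has at most $K$ conjugates, and so it commutes with $\alpha^{K!}$.
    These two elements generate an abelian subgroup of index at most $K \cdot K!$ in $\Delta$.
    Its image is an abelian subgroup of bounded index in $\Phi$.
\end{proof}

\end{document}
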